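\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\tcov}{t_{\mathrm{cov}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\arb}{arb}

\begin{document}
\title{\textsc{Cover times of uniform Eulerian circuits}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Replace each edge of a finite connected multigraph by two opposite arcs, and let $m$ be the number of arcs. In \cite{DLP} Ding, Lee and Peres prove that the cover time $\tcov$ of the random walk is of order $m(E\max\varphi)^2$, where $\varphi$ is the Gaussian free field. We solve the corresponding problem for a uniformly random Eulerian circuit, read from a uniformly random arc. On every graph, the mean number of steps needed to visit all the vertices is of order $\min(m,\tcov)$, with universal constants. The proof rests on a concentration inequality for the number of alternations between two vertices, which holds on every Eulerian directed graph.
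\end{abstract}

\section{Introduction}

Let $H$ be a finite connected directed graph with vertex set $V$, with $n\geq 2$ vertices and $m$ arcs. Multiple arcs and loops are allowed. We suppose that $H$ is Eulerian: each vertex $x$ has the same number $d_x$ of incoming and outgoing arcs. An Eulerian circuit is a cyclic ordering of all the arcs in which each arc starts where the previous one ends. We choose one uniformly at random and read it from an arc $e_0$. This gives a \emph{tour} $X_0,X_1,\dots,X_m$, where $X_0=X_m=o$ is the tail of $e_0$. Our subject is its cover time
\[
\tau=\min\{k:\ \{X_0,\dots,X_k\}=V\}.
\]
For the lower bound we ask that $H$ come from an undirected graph.

\paragraph{Assumption 1:} for all $x\neq y$, there are as many arcs from $x$ to $y$ as from $y$ to $x$.

\medskip
The tour is to a Markov chain what sampling without replacement is to independent sampling. Indeed, a Markov chain conditioned on its transition counts follows a uniform Eulerian trail. For this reason uniform circuits are the building blocks of finite Markov exchangeable sequences \cite{DF,Zaman}. They also serve to shuffle biological sequences while keeping the counts of short words \cite{KMUW}. They are easy to count and to sample, by the BEST theorem \cite{BEST}, but their geometry is much harder to describe; see the problems of Aldous and Yu \cite{AY}.

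The natural point of comparison is the random walk on $H$, which leaves each vertex by a uniformly chosen arc. Let $\tcov$ be its mean cover time from the worst starting point. Suppose that the tour uses up the arcs evenly. After $k$ steps the remaining graph should then look like $H$ thinned by a factor $1-k/m$, and one expects two regimes:
\begin{itemize}
\item $\tcov\ll m$: the graph is hardly depleted at time $\tcov$, so $\tau$ should be of order $\tcov$.
\item $\tcov$ at least of order $m$: some vertex should be missed during a positive fraction of the tour, so $\tau$ should be of order $m$.
\end{itemize}
A step by step coupling cannot justify this picture. Even on the complete graph, the walk repeats an arc long before it has seen every vertex.

Here is what is known about the walk and about related processes.
\begin{itemize}
\item Matthews \cite{Matthews} bounds cover times by hitting times. Kahn, Kim, Lov\'asz and Vu \cite{KKLV} determine $\tcov$ up to a factor $(\log\log n)^2$, and Barlow, Ding, Nachmias and Peres \cite{BDNP} refine their upper bound by chaining.
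\item Ding, Lee and Peres \cite{DLP} determine $\tcov$ up to universal constants under Assumption 1. Zhai \cite{Zhai} obtains the sharp constant when hitting times are negligible. Both proofs use an isomorphism theorem between the local times of a reversible Markov chain and a Gaussian field. The tour is not a Markov chain on $V$, so this theorem does not apply to it.
\item Walks which prefer unused edges are studied in \cite{BCF,OS}, mainly on expanders and graphs of large girth. Their law is not that of a uniform circuit.
\item Finite de Finetti theorems \cite{Zaman} compare a short initial piece of the tour with a mixture of Markov chains, in total variation.
\end{itemize}
We know of no earlier estimate of $\tau$ in terms of $\tcov$ on general graphs. In this article we show that the picture above is correct on all of them, with no condition on degrees, multiplicities or expansion.

\paragraph{Main results}$ $

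For the random walk, write $T_y$ for a hitting time and $T_y^+$ for a first hitting time after time $0$. Set
\[
R(x,y)=\frac{E_xT_y+E_yT_x}{m},\qquad\text{so that}\qquad
\frac1{R(x,y)}=d_xP_x[T_y<T_x^+]\quad(x\neq y),
\]
see \cite[Chapter 2]{AF}. Under Assumption 1, $R$ is the effective resistance. All distances below refer to the metric $\sqrt R$, and $\Delta$ is the diameter of $V$. For $A\subset V$, Talagrand's functional is
\[
\gamma(A)=\inf\ \max_{x\in A}\ \sum_{k\geq0}2^{k/2}\diam A_k(x).
\]
The infimum is over refining sequences of partitions of $A$, with one cell for $k=0$ and at most $2^{2^k}$ cells for $k\geq1$, and $A_k(x)$ is the cell containing $x$. We write $\gamma=\gamma(V)$; note that $\gamma\geq\Delta$. The letters $c,C$ denote positive universal constants, and $\asymp$ is equality up to such constants. Under Assumption 1, the theorem of \cite{DLP} reads
\begin{equation}\label{dlp}
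\tcov\asymp m\gamma^2\asymp m\big(E\max_x\varphi_x\big)^2,
\end{equation}
where $\varphi$ is a centered Gaussian field with $E(\varphi_x-\varphi_y)^2=R(x,y)$.

For $x\neq y$, keep only the visits to $x$ and $y$ in the circuit. Let $J(x,y)\geq1$ be the number of times $x$ is followed by $y$ in the resulting cyclic word.

\begin{prop}\label{alt}
Let $H$ be any connected Eulerian directed graph, let $x\neq y$, and put $J=J(x,y)$ and $\mu=1/R(x,y)$. Then
\[
E[J]\geq\mu,\qquad P[J\leq\mu/4]\leq e^{-\mu/32},\qquad E\big[e^{J/32}\big]\leq4e^{\mu/8}.
\]
\end{prop}

\begin{theo}{\bf Cover time.}\label{main}
Under Assumption 1, if $e_0$ is uniform and independent of the circuit, then
\[
E[\tau]\asymp\min(m,\tcov)\asymp m\,\min\Big(1,\big(E\max_x\varphi_x\big)^2\Big).
\]
\end{theo}

For instance, give multiplicity $k$ to each edge of the torus of side $N\geq3$ in a fixed dimension $d$. The classical values of $\tcov$ \cite{AF} show that $E[\tau]$ is of order $N\min(k,N)$ for $d=1$, $N^2\min(k,\log^2N)$ for $d=2$, and $N^d\min(k,\log N)$ for $d\geq3$. We make no claim about sharp constants.

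\paragraph{Sketch of the proof}$ $

We reveal the circuit one arc at a time. The BEST theorem expresses the conditional mean of the number of alternations through a harmonic function of the graph of unused arcs. This graph is random and directed, and we do not try to control it. Instead we show that the increments of the conditional mean are dominated by those of a martingale with values in $[0,1]$ (Lemma \ref{free}). This gives Proposition \ref{alt}. The argument has something in common with the harmonic invariants of rotor walks \cite{HP} and with martingale proofs of concentration under negative dependence \cite{PP}.

Given $J(x,y)$, the visits to $x$ and $y$ are described by uniform order statistics. Hence the local times of the tour satisfy the same increment bounds as those of the walk, and chaining gives the upper bound, as in \cite{KKLV,BDNP}.

The lower bound has two ingredients. First, among many separated vertices, one has a local time well below that of most of the others (Lemma \ref{sudakov}). The gain comes from holding times, which are conditionally independent; compare the lower bounds for permanental processes in \cite{MR}. Its size is controlled by Foster's theorem, which has a similar role in \cite{DLP}. Second, a separated set is not covered as long as the local time at one of its points is small (Lemma \ref{matthews}). This is a version for the tour of Matthews' argument. We apply the first fact repeatedly, down a tree of separated sets supplied by Talagrand's theory, until the second one applies.

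Section 2 contains the exact computations and the proof of Proposition \ref{alt}. Sections 3 and 4 give the upper and the lower bound in terms of $\gamma$. Section 5 combines them.

\section{Around the trace on a subset}

Let $W\subset V$ have at least two points. A \emph{$W$-segment} is a nonempty path of distinct arcs, with both ends in $W$ and no inner vertex in $W$. The circuit induces a partition $\cS_W$ of the arcs into $W$-segments. Any such partition defines a directed graph $H_W$ on $W$, with one arc for each segment. We write $N_{ab}$ for the number of segments from $a$ to $b$.

The circuits of $H$ which induce a given partition correspond to the circuits of $H_W$. By the BEST theorem \cite{BEST} there are $\arb(H_W)\prod_{w\in W}(d_w-1)!$ of them, where $\arb$ counts the spanning trees oriented towards any one fixed root. So, given $\cS_W$, the circuit induced on $H_W$ is uniform. Moreover, if $Q_W$ is the uniform law on all partitions into $W$-segments,
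\begin{equation}\label{density}
\cS_W\ \text{ has density }\ \frac{\arb(H_W)}{Q_W[\arb(H_W)]}\ \text{ with respect to }Q_W.
\end{equation}

\begin{lemma}\label{free}
Let $a\neq b$ be in $W$, and let $\mu=d_aP_a[T_b=T_W^+]$. Then
\[
Q_W[N_{ab}]=\mu,\qquad Q_W\big[e^{-N_{ab}/8}\big]\leq e^{-\mu/16},\qquad Q_W\big[e^{N_{ab}/16}\big]\leq e^{\mu/8}.
\]
In particular $Q_W[N_{ab}\leq\mu/4]\leq e^{-\mu/32}$.
\end{lemma}

\begin{proof}
Put a labelled token at the head of each arc whose tail is in $W$, and let $D$ be the set of the other arcs. Tokens in $W$ never move. A partition into $W$-segments is the same as a \emph{completion}: a family of paths which lead the tokens to $W$ and use each arc of $D$ exactly once. We reveal the completion one arc at a time, moving a token and deleting the arc from $D$. At each stage the remaining completion is uniform, and
\begin{equation}\label{balance}
\mathrm{out}_D(z)-\mathrm{in}_D(z)=\text{number of tokens at }z,\qquad z\notin W.
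\end{equation}
Let $Z=\{z:\mathrm{out}_D(z)>0\}$. Since a completion exists, each vertex of $Z$ is joined to $W$ in $D$. For $p\in Z\cup W$, let $h_D(p)$ be the probability that the random walk on $D$ started at $p$ enters $W$ at $b$.

We claim that a token at $p\in Z$ ends at $b$ with conditional probability $h_D(p)$. Run the tokens one after the other, this one last, and list the arcs leaving each $z\in Z$ in their order of use. This is a bijection from completions to families of lists whose last arcs form a forest oriented towards $W$. (It is the BEST bijection for the graph obtained by merging $W$ into one vertex, joined by an arc to each token outside $W$.) Every forest arises from the same number of lists, so the forest is uniform. Each vertex visited by the last token is left for the last time by that token. Hence the token ends at the root of $p$ in the forest. By Wilson's algorithm \cite{Wilson}, this root is $b$ with probability $h_D(p)$.

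We now move the tokens issued from $a$, each one until it reaches $W$. Let $M$ be the sum of $h_D$ over the positions of all the tokens issued from $a$. Let $\psi$ be the value of $h_D$ at the position of the moving token. By the claim, $M$ is the conditional mean of $N_{ab}$, and its initial value is $\mu$. Likewise, $\psi$ is a martingale with values in $[0,1]$ while a given token moves. We show that the increments during one move satisfy
\begin{equation}\label{subord}
|dM|\leq|d\psi|.
\end{equation}
Suppose the token goes from $z$ to $w$, and $D$ becomes $D'$. If $\mathrm{out}_D(z)=1$, then by (\ref{balance}) no arc enters $z$ and no other token is there, so $dM=d\psi=0$. Otherwise $Z$ is unchanged. For $f$ vanishing on $W$, put
\[
\Lambda f(y)=\sum_{(y,y')\in D'}\big(f(y)-f(y')\big),\qquad y\in Z.
\]
The inverse $G$ of $\Lambda$ is nonnegative; we set $G(p,\cdot)=0$ for $p\in W$. With $s=h_D(w)-h_D(z)$ we have $\Lambda(h_D-h_{D'})=s\mathbf 1_z$, and so $h_{D'}=h_D-sG(\cdot,z)$. Using the positions $p$ of the tokens after the move,
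\[
d\psi=s\big(1-G(w,z)\big),\qquad dM=s\Big(1-\sum_{\text{tokens from }a}G(p,z)\Big).
\]
By (\ref{balance}), the column sums of $\Lambda$ are the numbers of tokens. Hence the sum of $G(p,z)$ over all tokens equals $1$. The sum in $dM$ therefore lies between $G(w,z)$ and $1$, which proves (\ref{subord}).

Let $Y$ be $\psi^2$ plus the number of previously treated tokens which ended at $b$. We take $Y=0$ at the start. At the end $Y=M=N_{ab}$. When we pass to a new token, $M$ is unchanged and $Y$ does not decrease. During a move, $|dY|\leq2|d\psi|$, and the conditional mean of $dY$ is the conditional mean $v$ of $(d\psi)^2$. Let $S$ be either $-M-Y$ or $2M-Y$. During a move $dS$ has conditional mean $-v$, and $|dS|\leq4|d\psi|$. Since $e^t\leq1+t+t^2$ for $|t|\leq1$, the conditional mean of $e^{dS/16}$ is at most $1-v/16+16v/256=1$. Thus $e^{S/16}$ is a supermartingale. Comparing its initial and final values gives the two exponential bounds. The last assertion is Markov's inequality.
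\end{proof}

\begin{proof}[Proof of Proposition \ref{alt}]
Take $W=\{x,y\}$. Then $\arb(H_W)=N_{xy}=J$, and $Q_W[J]=\mu$. By (\ref{density}), the law of $J$ is the size-biased version of its law under $Q_W$. It is therefore stochastically larger, which gives the first two bounds. For the third, $Je^{J/32}\leq32(e^{J/16}-1)$ yields
\[
E\big[e^{J/32}\big]\leq\frac{32}{\mu}\big(e^{\mu/8}-1\big)\leq4e^{\mu/8}.\qedhere
\]
\end{proof}

By the inequalities of Jensen and Markov, for any $\sigma$-field $\mathcal G$,
\begin{equation}\label{uptail}
P\big[E[J(x,y)\mid\mathcal G]\geq8s\big]\leq4e^{-s/8}\qquad\text{if }s\geq1/R(x,y).
\end{equation}

We next put the tour in continuous time. Give each vertex $x$ a set of $d_x-1$ uniform \emph{marks} in $[0,1]$, all independent of each other and of the tour. They cut $[0,1]$ into $d_x$ intervals. The $i$-th visit to $x$ among $X_0,\dots,X_{m-1}$ lasts for the length of the $i$-th interval. The local time $L_x(t)$ is the time spent at $x$ before time $t$. It increases continuously from $0$ to $1$.

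Delete from the word $X_0\cdots X_{m-1}$ the letters outside $W$. A \emph{run} of $w$ in $W$ is a maximal block of letters $w$ in what remains.

\begin{lemma}\label{runs}
Let $U\subset W$. Let $\cA$ be generated by the marks of $W\setminus U$ and by the above word, with each run of each $w\in U$ shortened to one letter. Let $j_w$ be the number of runs of $w$. Given $\cA$, the values of $L_w$ at the ends of the first $j_w-1$ runs are distributed as $j_w-1$ independent uniform points put in increasing order. These families are conditionally independent for $w\in U$.
\end{lemma}

\begin{proof}
For each $w\in U$, erase from the tour the $d_w-j_w$ segments which join consecutive visits in one run of $w$. Condition on the shortened tour and on the set of erased segments. To recover a tour one chooses, separately for each $w$, an order for its erased segments and a division of this list into $j_w$ possibly empty blocks. All the choices are equally likely. So the $j_w-1$ gaps between runs form a uniform subset of the $d_w-1$ gaps between visits, independently over $w$. The values in the statement are the marks of $w$ with the corresponding ranks.
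\end{proof}

\section{Upper bound}

In this section $e_0$ is arbitrary and Assumption 1 is not needed. We prove that the tour uses all the vertices at nearly the same rate.

\begin{theo}\label{upper}
Let $u\in(0,1]$ and $\lambda\geq1$. With probability at least $1-Ce^{-\lambda}$,
\begin{equation}\label{equi}
\max_{x,y}|L_x(t)-L_y(t)|\leq C\big(\sqrt{u\lambda}\,\gamma+\lambda\gamma^2\big)\quad\text{whenever }\max_xL_x(t)\leq u.
\end{equation}
Moreover $P[\tau>C\lambda m\gamma^2]\leq Ce^{-\lambda}$.
\end{theo}

\subsection{Step 1: comparison of two local times}

\begin{lemma}\label{pair}
There is a universal $C_1\geq32$ with the following property. Let $x,y\in V$, $R=R(x,y)$, $u>0$ and $\lambda\geq1$. With probability at least $1-5e^{-\lambda}$,
\[
|L_y(t)-L_x(t)|\leq C_1\big(\sqrt{u\lambda R}+\lambda R\big)\quad\text{whenever }L_x(t)\leq u.
\]
At such times $\sqrt{L_y(t)}\leq\sqrt u+C_1\sqrt{\lambda R}$.
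\end{lemma}

\begin{proof}
We may assume $x\neq y$ and $\lambda R<1/32$. By Proposition \ref{alt}, $J=J(x,y)\geq1/(4R)$ outside an event of probability $e^{-\lambda}$.

Apply Lemma \ref{runs} with $U=W=\{x,y\}$. Each letter has $J$ or $J+1$ runs, hence $J-1$ or $J$ uniform points. Let $F_x(s)$ and $F_y(s)$ count these points in $[0,s]$. The runs alternate, so $|F_x(L_x(t))-F_y(L_y(t))|\leq2$ at all times.

If $F$ is the counting function of $N$ independent uniform points and $u'>0$, then
\[
P\Big[\sup_{s\leq u'\wedge1}|F(s)-Ns|>C\big(\sqrt{Nu'\lambda}+\lambda\big)\Big]\leq2e^{-\lambda}.
\]
For $u'\leq1/2$ this follows from Bernstein's bound and Doob's inequality for the martingale $(F(s)-Ns)/(1-s)$. For $u'>1/2$ it follows from the Dvoretzky--Kiefer--Wolfowitz inequality. So with probability at least $1-5e^{-\lambda}$,
\[
|L_x(t)-L_y(t)|\leq C\big(\sqrt{u'\lambda R}+\lambda R\big)\quad\text{whenever }L_x(t),L_y(t)\leq u'.
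\]
Take $u'=2u+C'\lambda R$, with $C'$ so large that this bound is less than $u'/2$. By continuity, $L_y$ cannot reach $u'$ while $L_x\leq u$. The lemma follows.
\end{proof}

\subsection{Step 2: chaining and proof of Theorem \ref{upper}}

\begin{proof}
Choose partitions with $\sum_k2^{k/2}\diam A_k(x)\leq2\gamma$ for all $x$. Pick a point in each cell, and call $\pi_k(x)$ the point of $A_k(x)$. Then $\pi_0$ is constant and $\pi_k(x)=x$ for large $k$. For $k\geq1$ there are at most $2^{2^k}$ pairs $(\pi_{k-1}(x),\pi_k(x))$. Apply Lemma \ref{pair} to each of them with $\lambda_k=2^{k+1}\lambda$. The total probability of failure is at most $Ce^{-\lambda}$. For every $x$,
\[
\sum_{k\geq1}\sqrt{\lambda_kR(\pi_{k-1}(x),\pi_k(x))}\leq4\sqrt\lambda\,\gamma,
\]
and so the sum of the squares is at most $16\lambda\gamma^2$. Summing along the chains gives (\ref{equi}).

Now take $u=C'\lambda\gamma^2$, with $C'$ so large that the bound in (\ref{equi}) is less than $u$. If $u\geq1$ it suffices to note that $\tau\leq m$. Otherwise, on the event (\ref{equi}), all local times are positive when the largest one reaches $u$. Then $\tau\leq n+B$, where $B$ is the total number of marks in $[0,u]$. This is a binomial variable with mean at most $mu$, so $P[B>2mu+2\lambda]\leq e^{-\lambda}$. Finally $m\gamma^2\geq m\Delta^2\geq m/\min_xd_x\geq n$, because $R(x,y)\geq1/d_x$ for $y\neq x$.
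\end{proof}

\section{Lower bound}

We now treat the case where $\gamma$ is much larger than the diameter.

\begin{theo}\label{lower}
There are universal constants $\eta,c>0$ such that, under Assumption 1, if $\Delta\leq\eta\min(\gamma,1)$ then for every $e_0$
\[
P\big[\tau\geq c\,m\min(\gamma^2,1)\big]\geq1/2.
\]
\end{theo}

Fix $e_0$ and $u\in(0,1)$. Let $\sigma$ be the first time at which $L_o=u$, and write $\ell_x=L_x(\sigma)$. We set $\varepsilon=1/256$.

\subsection{Step 1: a vertex with a small local time}

We use Gr\"unbaum's inequality: a real random variable with a log-concave density is at least its mean with probability at least $1/e$ \cite{LV}.

\begin{lemma}\label{beta}
Let $B$ be the sum of $i$ coordinates of a uniform point of the simplex with $j$ coordinates. If $i/j\leq\beta^2\leq1/2$ and $0<z\leq\beta/8$, then
\[
P\big[B\leq(\beta-z)^2\big]\geq c\,e^{-32jz^2}.
\]
\end{lemma}

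\begin{proof}
We may assume $i\geq1$. Write $B=G/(G+G')$ with independent Gamma variables of parameters $i$ and $j-i$. Put $s=4z/\beta\leq1/2$. If $G\leq(1-s)i$ and $G'\geq j-i$, then
\[
B\leq\beta^2\frac{1-s}{1-s/2}\leq\beta^2(1-s/2)\leq(\beta-z)^2.
\]
The condition on $G'$ has probability at least $1/e$. A change of variables gives
\[
P[G\leq(1-s)i]=(1-s)^iE\big[e^{sG};G\leq i\big]\geq e^{-is^2-s\sqrt i}\,P\big[i-\sqrt i\leq G\leq i\big].
\]
The last probability is bounded below, by the central limit theorem. So the right side is at least $ce^{-2is^2}$, and $2is^2\leq32jz^2$.
\end{proof}

\begin{lemma}\label{sudakov}
Let $U_0$ consist of $N\geq2$ points at mutual distances at least $\alpha$. Put $z=\varepsilon\alpha\sqrt{\log N}$, and suppose that $8z\leq\beta\leq1/\sqrt2$. The event
\[
\Big\{\#\{w\in U_0:\ell_w\leq\beta^2\}\geq\tfrac9{10}N\ \text{ and }\ \min_{w\in U_0}\ell_w>(\beta-z)^2\Big\}
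\]
has probability at most $C\big(e^{-c\sqrt N}+N^2e^{-1/(2\alpha^2)}\big)$.
\end{lemma}

\begin{proof}
We may assume $N\geq8$. At most one point of $U_0$ is at distance less than $\alpha/2$ from $o$. Remove it to get $U$, and let $W=U\cup\{o\}$.

We first bound the numbers $j_w$ of runs in $W$. Give each pair $\{x,y\}\subset W$ the conductance $c_{xy}=(N_{xy}+N_{yx})/2$, and let $\mathcal C(x,y)$ be the effective conductance in this network. Let $h(w)$ be the probability that the random walk on $H_W$ started at $w$ hits $x$ before $y$. Since $H_W$ is Eulerian, Dirichlet's principle gives
\[
\mathcal C(x,y)\leq\frac12\sum_{(w,w')}\big(h(w)-h(w')\big)^2=\sum_{(w,w')}h(w)\big(h(w)-h(w')\big),
\]
where the sums run over the arcs of $H_W$. By harmonicity only $w=x$ contributes to the last sum, which is the quantity $1/R(x,y)$ of the graph $H_W$. Proposition \ref{alt}, applied to $H_W$, shows that $\mathcal C(x,y)\leq E[J(x,y)\mid\cS_W]$. By (\ref{uptail}) with $s=4/\alpha^2$, all the $\mathcal C(x,y)$ are at most $32/\alpha^2$, outside an event of probability $CN^2e^{-1/(2\alpha^2)}$. Foster's theorem \cite{Foster} says that $\sum_{\{x,y\}}c_{xy}/\mathcal C(x,y)=|W|-1$. As $j_w=\sum_{y\neq w}c_{wy}$ for $w\in U$, we obtain
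\begin{equation}\label{foster}
\sum_{w\in U}j_w\leq128N/\alpha^2.
\end{equation}

Now condition on the $\sigma$-field $\cA$ of Lemma \ref{runs}, and assume (\ref{foster}), which is an $\cA$-measurable event. At time $\sigma$ the tour is at $o$, and the number $i_w$ of runs of $w$ completed by then is $\cA$-measurable. So the $\ell_w$, $w\in U$, are independent, with the law of Lemma \ref{beta} and means $p_w=i_w/j_w$.

Suppose first that $p_w>\beta^2$ for at least $N/2$ points. Each of them has $\ell_w>\beta^2$ with probability at least $1/e$. Since $1/(2e)>1/10$, the event in the statement has probability at most $e^{-cN}$, by Chernoff's bound.

Otherwise, at least $N/2-1-N/8\geq N/4$ points satisfy both $p_w\leq\beta^2$ and $j_w\leq1024/\alpha^2$. By Lemma \ref{beta}, each of them has $\ell_w\leq(\beta-z)^2$ with probability at least $cN^{-1/2}$. They all fail with probability at most $e^{-c\sqrt N}$.
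\end{proof}

\subsection{Step 2: a vertex which is not visited}

The next lemma is the only place in this section where Assumption 1 is used.

\begin{lemma}\label{matthews}
For each $K\geq1$ there are $\theta,\kappa\in(0,1/2)$ and $C_K$ such that the following holds under Assumption 1. Let $U_0$ consist of $N\geq3$ points with mutual distances in $[\alpha,K\alpha]$, where $\alpha^2\log N\leq\theta$. Let $v\in U_0$, and let $T$ be the first time at which every point of $U_0$ has been reached. Then
\[
P\big[L_v(T)\leq\theta\alpha^2\log N\big]\leq C_KN^{-\kappa}.
\]
\end{lemma}

\begin{proof}
In this proof constants may depend on $K$. We take $\theta$ small, so that $\alpha$ is small too, and we may assume $N$ large. Put $\ell_*=\theta\alpha^2\log N\leq\theta^2$ and $\zeta=1/(32K^4)$. By the pigeonhole principle there is $U\subset U_0\setminus\{v\}$, with $|U|\geq(N-1)/(2K^2)$, on which $R(\cdot,v)$ varies by at most $\alpha^2/2$.

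\emph{A good event.} For $x\neq y$ in $U$ let $W=\{x,y,v\}$, and let $A_{xy}$ be the number of $W$-segments from $x$ to $v$. By Lemma \ref{free}, its mean under $Q_W$ is the conductance between $x$ and $v$ in the network reduced to $W$. This network is equivalent to a star with resistances $r_x,r_y,r_v\in[0,K^2\alpha^2]$. We have
\[
r_y=\tfrac12\big(R(x,y)+R(y,v)-R(x,v)\big)\geq\alpha^2/4,
\]
and the same bound for $r_x$. The star--triangle formula gives
\[
Q_W[N_{xv}]=\frac{r_y}{r_xr_y+r_v(r_x+r_y)}\geq\frac{4\zeta}{\alpha^2},
\]
and similarly for $N_{yv}$. So $Q_W[A_{xy}<\zeta/\alpha^2]\leq e^{-c/\alpha^2}$. Next,
\[
N_{xv}N_{yv}\leq\arb(H_W)\leq(N_{xy}+N_{xv})(N_{yx}+N_{yv}).
\]
Each of these counts has mean at most $1/\alpha^2$. Lemma \ref{free} thus gives $Q_W[\arb(H_W)]\geq1/2$ and $Q_W[\arb(H_W)^2]\leq C\alpha^{-8}$. By (\ref{density}) and the Cauchy--Schwarz inequality, $P[A_{xy}<\zeta/\alpha^2]\leq Ce^{-c/\alpha^2}$.

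Let $\Gamma$ be the event that:
\begin{itemize}
\item[(i)] $A_{xy}\geq\zeta/\alpha^2$ for all $x\neq y$ in $U$;
\item[(ii)] $J(x,y)\leq8/\alpha^2$ for all $x\neq y$ in $U_0$;
\item[(iii)] for each $x\in U$, at most $\zeta/(4\alpha^2)$ runs of $v$ in $\{x,v\}$ end with $L_v\leq\ell_*$.
\end{itemize}
For (ii) we use (\ref{uptail}). By Lemma \ref{runs}, the count in (iii) is conditionally binomial, with mean at most $\theta^2J(x,v)$. Hence, for $\theta$ small,
\[
P[\Gamma^c]\leq CN^2e^{-c/\alpha^2}\leq C/N.
\]

\emph{One stage.} Let $\cF_t$ be generated by the arcs traversed and the holding times up to time $t$. Let $S$ be a stopping time at which the tour arrives at $x\in U$. Let $y\in U$ be an $\cF_S$-measurable point which has not yet been visited. Put $\pi=P[\Gamma^c\mid\cF_S]$. We claim that if $L_v(S)\leq\ell_*$ and $\pi\leq\zeta/100$, then
\begin{equation}\label{stage}
P\big[L_v\text{ increases by }\alpha^2/32\text{ between }S\text{ and the visit to }y\bigm|\cF_S\big]\geq\zeta/50.
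\end{equation}

After $S$, the tour consists of excursions from $x$ to $x$, followed by the piece which begins with the last departure from $x$. The excursions come in uniformly random order. Let $a_+$ count those which reach $v$ before $y$, and $a_-$ those which reach $y$ before $v$. Each $W$-segment from $x$ to $v$ traversed before $S$ starts a run counted in (iii). So on $\Gamma$,
\[
a_+\geq\frac{\zeta}{\alpha^2}-\frac{\zeta}{4\alpha^2}-1\geq\frac{\zeta}{2\alpha^2},\qquad a_-\leq J(x,y)\leq\frac8{\alpha^2}.
\]
Given $\cF_S$, $a_-$ and $a_+\geq1$, the tour reaches $v$ before $y$ with probability $a_+/(a_++a_-)$. Given $\cF_S$ alone, this probability is therefore at least $(1-\pi)\zeta/17$.

Suppose that this happens at time $S'$. Given $\cF_{S'}$, the remaining marks of $v$ are independent and uniform on $(L_v(S),1)$, an interval of length at least $1/2$. The remaining excursions from $v$ to $v$ start at these marks, in uniformly random order, and the last departure occurs at $L_v=1$. If $b$ of these excursions visit $y$, the probability that one of them starts within local time $\alpha^2/32$ is at most $b\alpha^2/16$. On $\Gamma$ we have $b\leq J(v,y)\leq8/\alpha^2$. So the required increase has probability at least $\frac12P[\Gamma\mid\cF_{S'}]$. Altogether, the left side of (\ref{stage}) is at least $\frac12\big((1-\pi)\zeta/17-\pi\big)\geq\zeta/50$.

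\emph{Many stages.} Following Matthews \cite{Matthews}, order $U$ uniformly at random, independently of everything else, and add this order to $\cF_0$. Let $S_1$ be the hitting time of the first point. Let $S_{i+1}$ be the hitting time of the first point, in this order, which is unvisited at time $S_i$, if there is one. The number of these times is the number of records of a uniform permutation. It is a sum of independent Bernoulli variables with parameters $1/i$, $i\leq|U|$. It therefore exceeds $h=\lfloor\frac12\log|U|\rfloor\geq\frac14\log N$, except with probability $|U|^{-1/8}$.

By Doob's inequality, $P[\Gamma^c\mid\cF_{S_i}]\leq\zeta/100$ for all $i$, except with probability $C/N$. Call $i\leq h$ \emph{good} if $L_v(S_{i+1})-L_v(S_i)\geq\alpha^2/32$, or if $S_{i+1}$ is not defined, or if a hypothesis of (\ref{stage}) fails at $S_i$. Each index is good with conditional probability at least $\zeta/50$. So at least $\zeta h/100$ indices are good, except with probability $e^{-ch}$. Outside these three exceptional events, $L_v(T)\leq\ell_*$ would imply
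\[
\ell_*\geq\frac{\zeta h}{100}\cdot\frac{\alpha^2}{32}\geq\frac{\zeta\alpha^2\log N}{12800}.
\]
This is false for $\theta<\zeta/12800$.
\end{proof}

\subsection{Step 3: a tree of separated sets}

We use the following result \cite[Theorem 2.3.16]{Tal}. Put $N_k=2^{2^{k+1}}$.

\begin{theo}(Talagrand)\label{tal}
Let $r\geq8$. Let $F_0\geq F_1\geq\dots\geq0$ be functions on the subsets of a finite metric space $A$, nondecreasing for inclusion. Suppose that
\[
F_k\Big(\bigcup_{i\leq N_k}B_i\Big)\geq\tfrac12a2^{k/2}+\min_{i\leq N_k}F_{k+1}(B_i)
\]
for all $k\geq0$, all $a>0$, and all nonempty sets $B_i$ contained in balls of radius $2a/r$ whose centers have mutual distances in $[a,2ra]$. Then $\gamma(A)\leq C_2r\big(F_0(A)+\diam A\big)$, with $C_2\geq1$ universal.
\end{theo}

Fix $r\geq8$ and an integer $q\geq0$. By a \emph{tree in $A$} we mean a finite rooted tree in which each node $s$ other than the root carries a point $x(s)\in A$. Each internal node has a rank $k(s)\geq q$, a scale $\alpha(s)>0$ and $N_{k(s)}$ children, and we require that:
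\begin{itemize}
\item ranks are integers which increase strictly along each branch;
\item the points of the children of $s$ have mutual distances in $[\alpha(s),6r\alpha(s)]$;
\item if $s'$ is a child of $s$, the points of all descendants of $s'$ are within distance $8\alpha(s)/r$ of $x(s')$.
\end{itemize}
Put $g(s)=\alpha(s)2^{k(s)/2}$. The \emph{size} of the tree is the minimum, over its branches, of the sum of $g$ over the internal nodes of the branch. A partition with at most $2^{2^{k(s)}}$ cells puts two children of $s$ in the same cell. Hence
\begin{equation}\label{gbound}
g(s)\leq\gamma(A).
\end{equation}

\begin{lemma}\label{tree}
Every nonempty $A\subset V$ has a tree of size at least $\gamma(A)/(2C_2r)-C2^{q/2}\Delta$.
\end{lemma}

\begin{proof}
Let $\Phi_k(B)$ be the supremum of the sizes of the trees in $B$ whose ranks are all at least $k$; the tree with one node has size $0$. Put $F_k=\Phi_k+\Delta\sum_{k\leq i<q}2^{i/2}$. We check the hypothesis of Theorem \ref{tal}. For $k<q$ it holds because $a\leq\Delta$. For $k\geq q$, take trees in the $B_i$ with ranks at least $k+1$, and give the root of the $i$-th one a point of $B_i$. Make these roots the children of a new root of rank $k$ and scale $a/2$. The chosen points have mutual distances in $[a/2,3ra]$, and $\diam B_i\leq4a/r$. So we obtain a tree in $\bigcup B_i$, whose root has $g=\frac12a2^{k/2}$. Theorem \ref{tal} now bounds $\Phi_0(A)$ from below.
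\end{proof}

\subsection{Proof of Theorem \ref{lower}}

\begin{proof}
\emph{Constants.} Let $r=36C_1/\varepsilon$. Let $\theta,\kappa$ be given by Lemma \ref{matthews} with $K=6r$. Put $\delta=\min(\theta,\kappa/4)$ and $\gamma_0=\min(\sqrt{\theta/2},1/4)$. We will take $q$ large, with $\delta2^q\geq1$, and then $\eta$ small. All these constants are universal.

Adding a point to a set $A$ as a separate cell, and shifting the partitions by one index, shows that $\gamma(A\cup\{x\})\leq\Delta+\sqrt2\,\gamma(A)$. If $\gamma>\gamma_0$, remove points from $V$ one at a time until the functional is at most $\gamma_0$. Since $\Delta\leq\gamma_0/4$, in every case we find $A\subset V$ such that $\gamma'=\gamma(A)$ satisfies
\[
\min(\gamma,\gamma_0/2)\leq\gamma'\leq\gamma_0.
\]
By Lemma \ref{tree}, for $\eta$ small there is a tree in $A$ of size at least $\gamma'/(4C_2r)$. We give its root the point $o$, and we choose
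\[
\sqrt u=\frac{\varepsilon\sqrt\delta\,\gamma'}{20C_2r}.
\]

\emph{Levels.} We define deterministically the \emph{reachable} nodes, and two numbers $b(s)\leq\beta(s)$ for each of them. The root is reachable, with $b=\sqrt u$ and $\beta=\sqrt u+3C_1\Delta$. For $\eta$ small, $\beta\leq2\sqrt u\leq1/\sqrt2$. A reachable internal node $s$ is \emph{terminal} if $\beta(s)\leq\sqrt\theta\,g(s)$. The first $N'_k=\lceil e^{\delta2^k}\rceil\leq e^{2\delta2^k}$ children of a node of rank $k$ are called \emph{active}. If $s$ is reachable, internal and not terminal, its active children $s'$ are reachable, with
\[
b(s')=\beta(s)-\varepsilon\sqrt\delta\,g(s),\qquad\beta(s')=\beta(s)-\tfrac12\varepsilon\sqrt\delta\,g(s).
\]
These numbers are positive because $\delta\leq\theta$. No leaf is reachable, since along a whole branch $\beta$ would decrease by at least $\varepsilon\sqrt\delta\,\gamma'/(8C_2r)>2\sqrt u$.

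A node has at most one ancestor of each rank. So there are at most $\prod_{q\leq i<k}N_i'\leq e^{2\delta2^k}$ reachable nodes of rank $k$. Together they have at most $e^{4\delta2^k}$ active children.

\emph{Exceptional events.} We write $\ell_s$ for $\ell_{x(s)}$ and consider three kinds of events.

(a) For a reachable node $s'$: we have $\ell_{s'}\leq b(s')^2$, but $\ell>\beta(s')^2$ at the first child of $s'$ or at more than one tenth of its active children. Suppose that the parent $s$ of $s'$ has rank $k$. Apply Lemma \ref{pair} to $x(s')$ and the point of a child of $s'$, at level $b(s')^2$ and with $\lambda=5\delta2^k$. We have
\[
C_1\sqrt{\lambda R}\leq18C_1\sqrt\delta\,g(s)/r=\beta(s')-b(s').
\]
By Markov's inequality, the event has probability at most $55e^{-5\delta2^k}$. For the root we use $\lambda=7$ and $R\leq\Delta^2$, and get $55e^{-7}<0.06$.

(b) For a reachable nonterminal node $s$ of rank $k$: we have $\ell\leq\beta(s)^2$ at nine tenths or more of its active children, but $\ell_{s'}>b(s')^2$ at every active child $s'$. The number $z=\varepsilon\alpha(s)\sqrt{\log N_k'}$ satisfies
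\[
\varepsilon\sqrt\delta\,g(s)\leq z\leq\varepsilon\sqrt{2\delta}\,g(s)\leq\beta(s)/8.
\]
Also $\alpha(s)^{-2}\geq16\cdot2^k$ by (\ref{gbound}). Lemma \ref{sudakov} bounds the probability by $C\exp(-ce^{\delta2^{k-1}})+Ce^{(4\delta-8)2^k}$.

(c) For a terminal node $s$ of rank $k$: we have $\ell\leq\beta(s)^2$ at its first child, but the points of all its $N_k$ children are visited by time $\sigma$. Here $\beta(s)^2\leq\theta\alpha(s)^2\log N_k$, and $\alpha(s)^2\log N_k\leq2\gamma_0^2\leq\theta$ by (\ref{gbound}). Lemma \ref{matthews} bounds the probability by $Ce^{-\kappa2^k}$.

The probability that any of these events occurs is at most
\[
0.06+C\sum_{k\geq q}\Big(e^{-\delta2^k}+e^{2\delta2^k}\big(\exp(-ce^{\delta2^{k-1}})+e^{(4\delta-8)2^k}+e^{-\kappa2^k}\big)\Big).
\]
We fix $q$ so that this is at most $1/4$.

\emph{Descent.} Suppose that none of them occurs. The root satisfies $\ell_s\leq b(s)^2$. By (a) and (b), a reachable nonterminal node with this property has a reachable child with this property. As no leaf is reachable, we arrive at a terminal node. By (a) and (c), the point of one of its children is unvisited at time $\sigma$.

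\emph{Number of steps.} For $\eta$ small the ratio $u/\Delta^2$ is large, and so is $ud_x\geq u/\Delta^2$. By Lemma \ref{pair} and Chebyshev's inequality, each $x$ then satisfies the following with probability at least $0.99$: we have $\ell_x\geq u/2$, and at least $ud_x/4$ marks of $x$ lie in $[0,u/2]$. In that case the tour has left $x$ at least $ud_x/4$ times by time $\sigma$. By Markov's inequality, with probability at least $0.98$ the vertices for which this fails have total degree at most $m/2$. The tour has then made at least $um/8$ steps by time $\sigma$. Hence $P[\tau\geq um/8]\geq1/2$. Since $u\geq c\min(\gamma^2,1)$, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{main}}

The case left aside by Theorem \ref{lower} is settled by two vertices.

\begin{prop}\label{diam}
If $e_0$ is uniform and independent of the circuit, then $E[\tau]\geq c\,m\min(\Delta^2,1)$.
\end{prop}

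\begin{proof}
Take $x,y$ with $R(x,y)=\Delta^2$, and let $J=J(x,y)$. Cut the circuit at each first visit to $x$ after $y$, and at each first visit to $y$ after $x$. This gives $2J$ pieces, with lengths $l_1,\dots,l_{2J}$ adding up to $m$. A tour which starts in a piece does not see both $x$ and $y$ before the end of that piece. Averaging over $e_0$, the conditional mean of $\tau$ given the circuit is at least
\[
\frac1m\sum_i\frac{l_i^2}2\geq\frac m{4J}.
\]
Proposition \ref{alt} and Jensen's inequality give $E[J]\leq45+4/\Delta^2$. We conclude with $E[1/J]\geq1/E[J]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $\tau\leq m$, and integrating the tail bound of Theorem \ref{upper} gives $E[\tau]\leq Cm\gamma^2$. For the lower bound we use Theorem \ref{lower} if $\Delta\leq\eta\min(\gamma,1)$, and Proposition \ref{diam} otherwise. Thus
\begin{equation}\label{final}
E[\tau]\asymp m\min(\gamma^2,1).
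\end{equation}
The theorem follows from (\ref{final}) and (\ref{dlp}).
\end{proof}

We end with two remarks. First, the proof of (\ref{final}) uses neither (\ref{dlp}) nor an isomorphism theorem, and it contains the estimate for the random walk as a limit. Replace each arc by $k$ copies. This leaves $m\gamma^2$ unchanged and divides $\gamma^2$ by $k$. By the BEST bijection, any fixed number of initial steps of the tour converge in law, as $k\to\infty$, to those of the stationary walk. Theorem \ref{upper} gives uniform integrability. So the stationary walk has mean cover time of order $m\gamma^2$.

Second, Assumption 1 cannot be dropped from (\ref{final}). On the directed cycle of length $n$ with $k$ copies of each arc, $\tau=n-1$. All the values $R(x,y)$, $x\neq y$, equal $1/k$, so the right side of (\ref{final}) is of order $n\min(k,\log n)$.

\end{document}
```

The bibliography at the end of the source above is incomplete. Replace that environment with the following.

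```latex
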